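# Large deviations for SGD in mean-field neural networks of any depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle (LDP) for the weight trajectories and the output of a fully connected mean-field network trained by online stochastic gradient descent (SGD). The depth is arbitrary. Explicit moment conditions replace the uniqueness hypothesis of Hirsch and Willhalm, whose theorem for one hidden layer is a special case. Counterexamples show that, for bounded activations, our conditions on the data are sharp.

## 1. Known results and what is new

Hirsch and Willhalm [HW] study the network $\frac1n\sum_i c_i\sigma(w_i\cdot z)$ with i.i.d. initial weights of law $\nu$. It is trained for the square loss by $\lfloor nT\rfloor$ SGD steps on i.i.d. data $X=(Z,Y)\sim\pi$. Their main theorem is an LDP for the empirical measure of the weight trajectories under four hypotheses:

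- (CONT) $\sigma$ is bounded, and $\sigma'$ is bounded and Lipschitz.
- (DEXP) $\mathbb Ee^{\lambda|Z|^2}+\mathbb Ee^{\lambda|Y|^4}<\infty$ for all $\lambda$.
- (WCOMP) $\nu$ has compact support.
- (UNQ) The limit equation has a unique solution for every tilt of finite entropy. This is stated for the initial law $\nu$ and also used for tilted initial laws.

They verify (UNQ) only for compactly supported $\pi$. To my knowledge, theirs is still the best LDP for these dynamics.

For deep mean-field networks, laws of large numbers [SS, AOY, NP] and a fluctuation theorem [PN] are known, but [HW] call an LDP "still very far-fetched". The LDPs for deep networks in [MPT, M+] concern untrained networks, and [M+] lists training as largely open.

This paper adds the following.

1. **Depth.** The LDP holds for any number of hidden layers, jointly for the weights and the network function.
2. **No uniqueness hypothesis.** A moment condition suffices. For bounded $\sigma$ it covers Gaussian inputs with bounded labels, and Gaussian labels with bounded inputs. (DEXP) excludes both.
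3. **Unbounded activations.** Softplus, GELU, SiLU and ELU are covered at every depth.
4. **Unbounded initial weights.** For bounded $\sigma$, only the output weights need to be bounded. With one hidden layer and label noise, they may be Gaussian too.
5. **Sharpness.** For bounded activations, our first data condition is necessary, and the second has the optimal power of the logarithm. Moreover, (DEXP) does not imply (UNQ).

We do not treat ReLU, or unbounded output weights with two or more hidden layers.

**Borrowed ideas.** Indexing neurons by probability spaces is from [NP], measures on input–output paths are from [AOY], and describing neurons by their features is from [FLYZ]. Deducing a mean-field LDP pathwise from Sanov's theorem goes back to Tanaka; see [CDFM]. Inequality (8) is an approximate form of the balancedness identity of [DHL].

## 2. Model and results

Fix $T>0$ and $L,d\ge1$. Write $x=(z,y)\in\mathbb R^d\times\mathbb R$ and $\langle z\rangle=1+|z|$. Spaces of measures carry the weak topology, and $H$ denotes relative entropy. Throughout, $\sigma\in C^1(\mathbb R)$, and $\sigma'$ is bounded and Lipschitz.

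### Networks and SGD

The neurons of hidden layer $\ell\le L$ form a standard Borel probability space $(\Omega_\ell,P_\ell)$. A parameter $\theta=(w,(b^\ell,W^\ell)_{2\le\ell\le L},c)$ consists of measurable functions
$$w:\Omega_1\to\mathbb R^d,\quad b^\ell:\Omega_\ell\to\mathbb R,\quad W^\ell:\Omega_\ell\times\Omega_{\ell-1}\to\mathbb R,\quad c:\Omega_L\to\mathbb R .$$
Their values are the *entries* of $\theta$. At input $z$, the forward and backward passes are
$$h^1=w\cdot z,\qquad h^\ell(i)=b^\ell(i)+\int W^\ell(i,j)\sigma(h^{\ell-1}(j))P_{\ell-1}(dj),\qquad F=\int c\,\sigma(h^L)\,dP_L, \tag{1}$$
$$\beta^L=c,\qquad g^\ell=\sigma'(h^\ell)\beta^\ell,\qquad \beta^{\ell-1}(j)=\int W^\ell(i,j)g^\ell(i)P_\ell(di). \tag{2}$$
The $L^2$-gradient of $F$ in $\theta$ is
$$\Gamma=\big(g^1z,\ (g^\ell,\ g^\ell\otimes\sigma(h^{\ell-1}))_{2\le\ell\le L},\ \sigma(h^L)\big).$$
A subscript $t$ means evaluation at the parameter $\theta_t$.

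The network of width $n$ has $\Omega_\ell=\{1,\dots,n\}$ with uniform measure. Given i.i.d. $X_k=(Z_k,Y_k)\sim\pi$, SGD in the mean-field scaling is
$$\theta_{k/n}=\theta_{(k-1)/n}+\tfrac1n\big(Y_k-F_{(k-1)/n}(Z_k)\big)\,\Gamma_{(k-1)/n}(Z_k).$$
We interpolate linearly in time. For $L=1$ this is the recursion of [HW].

### Initialization

Neurons receive labels $u^\ell(i)\sim\nu_\ell$ in Polish spaces $U_\ell$. Hidden edges receive variables $\xi^\ell(i,j)\sim\gamma$, where $\gamma$ is centred and sub-Gaussian. All these variables and the data are independent. Set
$$w_0=\mathsf w(u^1),\quad b_0^\ell=\mathsf b^\ell(u^\ell),\quad c_0=\mathsf c(u^L),\quad W_0^\ell(i,j)=\kappa^\ell(u^\ell(i),u^{\ell-1}(j))+\xi^\ell(i,j). \tag{3}$$
Here $\mathsf w,\mathsf b^\ell,\mathsf c$ are continuous, and $\kappa^\ell$ is bounded and continuous.

Coordinate maps and constant $\kappa^\ell$ give i.i.d. initialization. Nonconstant $\kappa^\ell$ give correlated initializations, which [NP] use to avoid the degeneracy of deep i.i.d. networks.

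### Hypotheses

We work in one of two regimes.

**(B)** $\sigma$ and $\mathsf c$ are bounded. If $L=1$, boundedness of $\mathsf c$ may be replaced by $\int e^{\lambda|\mathsf c|}d\nu_1<\infty$ for all $\lambda$. Put $G(x)=1+|y|$.

**(U)** $\sup_r|r\sigma'(r)-\sigma(r)|<\infty$, the maps $\mathsf w,\mathsf b^\ell,\mathsf c$ are bounded, and $\mathbb Ee^{aY^2}<\infty$ for some $a>0$. Put $G(x)=1+|y|+|z|$.

Softplus, GELU, SiLU, the $C^1$ ELU and the identity satisfy the condition on $\sigma$ in (U).

Let $V(x)=G(x)\langle z\rangle$. The conditions on the data are:

**(D1)** $\mathbb Ee^{\lambda V(X)}<\infty$ for all $\lambda$.

**(D2)** $\mathbb Ee^{aV_*(X)}<\infty$ for some $a>0$, where $V_*(x)=V(x)\langle z\rangle/\log(e\langle z\rangle)$.

In either regime, both hold if $Z$ is bounded and $Y$ is sub-Gaussian, or if $\mathbb Ee^{a|X|^3}<\infty$ for some $a>0$. In (B), they also hold if $Y$ is bounded and $Z$ is sub-Gaussian.

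One part of the theorem uses label noise:

**(N)** Given $Z=z$, the label has a positive density $f(y|z)$ with $|\log f(y+r|z)-\log f(y|z)|\le|r|N(x)$ for $|r|\le1$, where $\mathbb Ee^{aN(X)}<\infty$ for some $a>0$.

This holds if $Y$ is a function of $Z$ plus independent nondegenerate Gaussian noise.

### Observables and rate function

Choose $i_\ell\sim P_\ell$ independently, and consider the weights along this path through the network:
$$t\mapsto\big(w_t(i_1),\ (b^\ell_t(i_\ell),W^\ell_t(i_\ell,i_{\ell-1}))_{2\le\ell\le L},\ c_t(i_L)\big). \tag{4}$$
For the width-$n$ network, let $\Theta^n\in\mathcal P(C([0,T];\mathbb R^{d+2L-1}))$ be the empirical law of (4) over all $n^L$ paths. For $L=1$ it is the empirical measure of the neuron trajectories. Let $F^n$ be the function $(t,z)\mapsto F_t(z)$. It lies in $\mathcal C=C([0,T]\times\mathbb R^d)$, which carries locally uniform convergence.

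An *input* is a tuple $\zeta=(\rho,\mu_1,\dots,\mu_L)$, where $\rho=dt\,\rho_t(dx)$ for a probability kernel $(\rho_t)_{t\le T}$, and $\mu_\ell\in\mathcal P(U_\ell)$. Its cost is
$$I(\zeta)=R(\rho)+\sum_{\ell=1}^LH(\mu_\ell|\nu_\ell),\qquad R(\rho)=\int_0^TH(\rho_t|\pi)\,dt .$$
We write $\int_0^t\cdots d\rho$ for the integral over $(s,x)\in[0,t]\times\mathbb R^{d+1}$. Put $\chi=1+|\mathsf c(u^1(i))|$ if $L=1$, and $\chi=1$ otherwise.

Suppose $\int V\,d\rho$ and $\int|\mathsf c|\,d\mu_L$ are finite. A *solution* with input $\zeta$ consists of neuron spaces, label maps $u^\ell$ of law $\mu_\ell$, and parameters $\theta_t$, such that:

- (3) holds with $\xi=0$;
- the entries are continuous in $t$, and $|\theta_t-\theta_0|\le C\chi$ entrywise for some constant $C$;
- entrywise,
$$\theta_t=\theta_0+\int_0^t(y-F_s(z))\,\Gamma_s(z)\,d\rho . \tag{5}$$

The second condition makes all integrals converge. For $L=1$ and bounded $\sigma$, it follows from (5) whenever $\sup_t\|c_t\|_{L^1}<\infty$. In that case solutions are the weak solutions of [HW], as one sees by taking $\Omega_1$ to be a set of paths.

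The *output* of a solution is $(\eta,F)$, where $\eta$ is the law of (4) after an independent, time-constant, $\gamma$-distributed variable is added to each $W^\ell$-coordinate. Let $\mathcal S(\zeta)$ be the set of outputs of solutions with input $\zeta$, and define
$$J(\eta,F)=\inf\{I(\zeta):(\eta,F)\in\mathcal S(\zeta)\}.$$

**Theorem 1.** *Let $L\ge1$. Assume (B) or (U), and assume (D1). Then $J$ is a good rate function, and $(\Theta^n,F^n)$ satisfies the large deviation upper bound with speed $n$ and rate $J$. The full LDP holds in each of the following cases:*

*(i) (D2) holds and $\mathsf c$ is bounded;*

*(ii) $L=1$, and (B), (D2) and (N) hold;*

*(iii) $\mathcal S(\zeta)$ has at most one element whenever $I(\zeta)<\infty$.*

*The same statements hold if $\Theta^n$ is formed from piecewise constant trajectories in Skorokhod space.*

Since (DEXP) implies (D1), case (iii) contains the main theorem of [HW]. Cases (i) and (ii) assume nothing about the limit equation.

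One normalization differs: [HW] write $R/T$ in place of $R$. Their quenched LDP has speed $\lfloor nT\rfloor$, whereas the entropy of the initial law has speed $n$. At the common speed $n$, the data term is $R$.

**Theorem 2 (sharpness).** *Let $L=1$ and consider regime (B).*

*(a) Let $\sigma(r)=1/(1+e^{-r})$, and let $\pi$ be any law violating (D1). For at least one of the initializations $(c_0,w_0)=(\pm1,0)$, $\Theta^n$ satisfies no LDP with speed $n$ and a good rate function.*

*(b) For every $\varepsilon>0$, Theorem 1(i) becomes false if $\log$ is replaced by $\log^{1+\varepsilon}$ in (D2).*

*(c) Let $d=1$, and let $Y,Z$ be independent with densities proportional to $e^{-|y|^p}$ and $e^{-|z|^q}$, where $p,q>0$. The LDP with rate $J$ holds for all bounded $\sigma$ and all compactly supported initial laws if and only if $1/p+2/q\le1$.*

For $p=5$ and $q=9/4$, the proof of (c) gives an example satisfying (CONT), (DEXP) and (WCOMP) in which both (UNQ) and the conclusion of [HW] fail.

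## 3. Empirical inputs and good events

We use Sanov's theorem, the contraction principle, the product rule for independent LDPs, and three further standard facts.

- **(F1)** If $I$ is good and closed sets $B_m$ decrease to $B$, then $\inf_{B_m}I\to\inf_BI$ [DZ, Lemma 4.1.6].
- **(F2)** $\int f\,d\mu\le H(\mu|\nu)+\log\int e^f d\nu$ for $f\ge0$.
- **(F3)** Say that $f_k\to f$ *continuously* if $f_k(a_k)\to f(a)$ whenever $a_k\to a$. Then $f$ is continuous. If also $Q_k\Rightarrow Q$, then $Q_k\circ f_k^{-1}\Rightarrow Q\circ f^{-1}$, and $\int f_k\,dQ_k\to\int f\,dQ$ under uniform integrability.

Let $\rho^n=dt\,\delta_{X_{\lceil nt\rceil}}$, let $\mu_\ell^n$ be the empirical law of the labels in layer $\ell$, and put $\zeta^n=(\rho^n,\mu_1^n,\dots,\mu_L^n)$. With $\rho=\rho^n$ and $\underline s=\lfloor ns\rfloor/n$, SGD reads
$$\theta_t=\theta_0+\int_0^t(y-F_{\underline s}(z))\,\Gamma_{\underline s}(z)\,d\rho. \tag{6}$$
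Solutions satisfy (6) with $\underline s=s$.

**Lemma 3.** *$\zeta^n$ satisfies the LDP with speed $n$ and good rate $I$.*

*Proof.* By independence and Sanov's theorem, it suffices to treat $\rho^n$. The function $R$ is good, being a multiple of a relative entropy restricted to a closed set.

Divide $[0,T]$ into $m$ equal blocks. In each block take $\lfloor nT/m\rfloor-1$ samples whose time intervals lie in that block. Let $\rho^{n,m}$ have their empirical measure as its kernel on the block. By Sanov's theorem, $\rho^{n,m}$ satisfies the LDP with rate $R$ on blockwise constant kernels and $\infty$ elsewhere.

The bounded-Lipschitz distance between $\rho^n$ and $\rho^{n,m}$ is at most $T^2/m+O(m/n)$, deterministically. Letting $m\to\infty$ and using (F1) gives the upper bound. The block averages of any $\rho$ converge to $\rho$, and by convexity they cost at most $R(\rho)$. This gives the lower bound. ∎

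Until Section 7, assume (D1) and either (B) or (U). Choose $r_m\uparrow\infty$ with
$$\mathbb E[e^{mV};V\ge r_m]+\int_{|\mathsf c|\ge r_m}e^{m|\mathsf c|}d\nu_L\le2^{-m}.$$
Put $\psi(r)=mr$ on $[r_m,r_{m+1})$ and $\psi=0$ below $r_1$. Then $\psi(r)/r\to\infty$, and $e^{\psi(V)}$ and $e^{\psi(|\mathsf c|)}$ are integrable under $\pi$ and $\nu_L$ respectively.

Let $\phi_1(r)=r$, and let $(\phi_m)_{m\ge2}$ be dense in the unit ball of $C_0(\mathbb R)$. Consider two conditions.

- **(T1)** $\int\psi(V)\,d\rho\le M$ and $\int\psi(|\mathsf c|)\,d\mu_L\le M$. Under (U), also $\int y^2d\rho\le M$.
- **(T2)** For all $\ell$ and $m$, the $n\times n$ matrix $(\phi_m(\xi^\ell(i,j))-\int\phi_m\,d\gamma)_{ij}$ has operator norm at most $mM\sqrt n$.

Let $\mathcal E_{n,M}$ be the event that $\zeta^n$ satisfies (T1) and that (T2) holds.

**Lemma 4.** $\lim_{M\to\infty}\limsup_n\frac1n\log\mathbb P(\mathcal E_{n,M}^c)=-\infty$.

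*Proof.* For (T1), use the exponential Chebyshev inequality.

An $n\times n$ matrix with independent centred entries of sub-Gaussian norm at most $K$ has operator norm at most $CK(2\sqrt n+t)$ with probability at least $1-2e^{-t^2}$ [V, Theorem 4.4.5]. So for large $M$, (T2) fails with probability at most $2L\sum_m e^{-a m^2M^2n}$, for a fixed $a>0$. ∎

Call a deterministic sequence *tame* if its inputs $\zeta_k$ converge to some $\zeta$ and, for a fixed $M$, it consists either of

- solutions satisfying (T1), or
- realizations of SGD in $\mathcal E_{n_k,M}$, with $n_k\to\infty$.

The output of an SGD realization is $(\Theta^n,F^n)$. We often omit the index $k$.

Along a tame sequence, the integral operators with kernels $\xi^\ell$ tend to zero in $L^2$ operator norm. Also, every row and column of $W_0^\ell$ has uniformly bounded $L^2$ norm. Both facts are trivial for solutions, and for SGD they follow from (T2) with $m=1$.

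Finally, put $\Lambda_k(t)=\int_0^tV\,d\rho_k$. For $s\le t$ and $r\ge r_1$,
$$\Lambda_k(t)-\Lambda_k(s)\le r(t-s)+M\sup_{v>r}v/\psi(v).$$
Hence the functions $\Lambda_k$ are uniformly bounded and equicontinuous.

## 4. A priori bounds

**Lemma 5.** *For a tame sequence there is $C$ such that, for all large $k$ and all neurons, times and data points,*
$$|y-F_t(z)|\le CG(x),\quad|\sigma(h^\ell_t)|\le C\langle z\rangle,\quad|\beta_t^\ell|\le C\chi,\quad|\theta_t-\theta_s|\le C\chi|\Lambda_k(t)-\Lambda_k(s)|, \tag{7}$$
*where the last bound is entrywise.*

*Proof.* The last bound follows from the first three and (6).

**Regime (B).** Put $m(t)=\sup_{s\le t}\|c_s\|_{L^1}$. Then $|F_t|\le Cm(t)$, and (6) gives
$$m(t)\le m(0)+C\Lambda_k(T)+C\int_0^tm(s)\,ds.$$
By Gronwall's lemma $F$ is bounded, and so $|c_t-c_0|\le C$. This settles $L=1$.

For $L\ge2$ we have $|\beta^L|\le C$. If $|\beta^\ell|\le C$, then (6) gives $|W_t^\ell-W_0^\ell|\le C$. The columns of $W_t^\ell$ are therefore bounded in $L^2$, and (2) gives $|\beta^{\ell-1}|\le C$.

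**Regime (U).** Norms and inner products are in $L^2$. Split $\theta$ into blocks $\theta^1=w$, $\theta^\ell=(b^\ell,W^\ell)$ and $\theta^{L+1}=c$. Split $\Gamma$ likewise, and put $p_\ell=(\theta^\ell,\Gamma^\ell)$.

By (1) and (2), $p_{L+1}=F$, and for $\ell\le L$,
$$p_\ell=(h^\ell\sigma'(h^\ell),\beta^\ell),\qquad(\sigma(h^\ell),\beta^\ell)=p_{\ell+1}-(b^{\ell+1},g^{\ell+1}).$$
The last term is absent when $\ell=L$. Now $r\sigma'(r)-\sigma(r)$ is bounded, and $\|\beta^\ell\|\le C\prod_{m>\ell}\|\theta^m\|$. Therefore
$$|p_\ell-F|\le C\prod_{m>\ell}(1+\|\theta^m\|). \tag{8}$$
The right side involves only the layers above $\ell$, which allows a downward induction.

Fix $A>\sup_k\|\theta_0\|$. Let $[0,t_k]$ be the largest initial subinterval of $[0,T]$ on which $\|\theta_t\|\le A$. On this interval $|y-F|\,\|\Gamma\|\le C_AV$. By the chain rule, for $t\le t_k$,
$$\|\theta_t^\ell\|^2\le\|\theta_0^\ell\|^2+2\int_0^t(y-F_{\underline s})\,p_{\ell,\underline s}\,d\rho_k+2C_A^2\Lambda_k(T)\sup_s\big(\Lambda_k(s)-\Lambda_k(\underline s)\big). \tag{9}$$
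The last term comes from replacing $\theta_s^\ell$ by $\theta_{\underline s}^\ell$. It is at most $1$ once $k\ge k(A)$.

Take $\ell=L+1$ and use $2(y-F)F\le y^2-F^2$. This gives
$$\|c_t\|^2+\int_0^tF_{\underline s}^2\,d\rho_k\le\|c_0\|^2+M+1 .$$
For $\ell\le L$, (8) gives
$$|(y-F)p_\ell|\le C(1+y^2+F^2)\prod_{m>\ell}(1+\|\theta^m\|).$$
Downward induction in (9) now yields $\|\theta_t\|\le A_0$ on $[0,t_k]$, with $A_0$ independent of $A$ and of $k\ge k(A)$. Choose $A>A_0$. Continuity then forces $t_k=T$. In particular,
$$\|g^\ell_t\|\le C,\qquad\|\sigma(h_t^\ell)\|+|F_t(z)|\le C\langle z\rangle. \tag{10}$$

It remains to bound single neurons. For $i\in\Omega_\ell$, let $a_t(i)$ be $1$ plus the sizes of its incoming and outgoing weights. The incoming size is $|w_t(i)|$ or $|b^\ell_t(i)|+\|W_t^\ell(i,\cdot)\|$. The outgoing size is $\|W_t^{\ell+1}(\cdot,i)\|$ or $|c_t(i)|$.

By (10) and Cauchy–Schwarz,
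$$|\sigma(h_t^\ell(i))|\le Ca_t(i)\langle z\rangle,\qquad|\beta_t^\ell(i)|\le Ca_t(i).$$
Inserting these bounds and (10) into (6) gives $a_t(i)\le a_0(i)+C\int_0^ta_{\underline s}(i)\,d\Lambda_k(s)$. Since $a_0(i)\le C$, Gronwall's lemma gives $a_t(i)\le C$. ∎

## 5. Compactness

**Proposition 6.** *If a tame sequence has inputs converging to $\zeta$, then a subsequence of its outputs converges to an element of $\mathcal S(\zeta)$.*

*Proof.* By (T1) and lower semicontinuity, $\int V\,d\rho$ and $\int|\mathsf c|\,d\mu_L$ are finite.

**Step 1: types.** The *type* of a neuron $i\in\Omega_\ell$ is $\tau(i)=(u,v,h,g)$. Here $u$ is its label, and $v$ is the trajectory of those parameters among $w,b^\ell,c$ that it carries. The components $h,g\in\mathcal C$ are $h^\ell(i)$ and $g^\ell(i)$ as functions of $(t,z)$.

By Lemma 5, for large $k$ the types lie in the Polish space $\mathcal T_\ell$ defined by these closed conditions:

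- $v_0$ is given by (3);
- $|v_t-v_0|\le C\chi$, $|\sigma(h)|\le C\langle z\rangle$ and $|g|\le C\chi$;
- $h=w\cdot z$ if $\ell=1$, and $g=c\,\sigma'(h)$ if $\ell=L$.

We claim that the types of all neurons with labels in a given compact set, over all large $k$, form a relatively compact set. For $v$ this follows from (7) and Arzelà–Ascoli. If $L=1$, then $h$ and $g$ are continuous functions of $v$, and the claim follows.

Let $L\ge2$. On compact sets of $(t,z)$,
$$|h^1_t(j,z)-h^1_{s}(j,\tilde z)|\le C|\Lambda_k(t)-\Lambda_k(s)|+(C+|w_0(j)|)\,|z-\tilde z| .$$
Either $w_0$ is bounded, or $\sigma$ is bounded and the laws of $w_0$ are tight. In both cases the maps $(t,z)\mapsto\sigma(h_t^1(\cdot,z))\in L^2(P_1)$ are locally bounded and equicontinuous, uniformly in $k$.

By (7), the rows and columns of $W_t^\ell$ are bounded and equicontinuous in $L^2$. Upward induction in (1) shows that the functions $h^\ell(i)-b_0^\ell(i)$, $\ell\ge2$, are locally bounded and equicontinuous, uniformly in $i$ and $k$. Downward induction in (2) shows the same for every $\beta^\ell(i)$. Since $h^1=w\cdot z$ and $g=\sigma'(h)\beta$, the claim follows.

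The label laws are tight, so the laws $Q_k^\ell$ of the types are tight. Pass to a subsequence with $Q_k^\ell\Rightarrow Q^\ell$ for all $\ell$.

**Step 2: the network function and the hidden weights.** Define $F(t,z)=\int c_t\,\sigma(h(t,z))\,dQ^L$. If $(s_k,z_k)\to(t,z)$, then (F3) gives $F_k(s_k,z_k)\to F(t,z)$, with uniform integrability supplied by (T1). Hence $F_k\to F$ in $\mathcal C$.

Define
$$\mathcal A_k[\varphi](t)=\int_0^t(y-F_k(\underline s,z))\varphi(\underline s,z)\,d\rho_k,\qquad\mathcal A[\varphi](t)=\int_0^t(y-F(s,z))\varphi(s,z)\,d\rho .$$
Suppose $\varphi_k\to\varphi$ in $\mathcal C$ and $|\varphi_k|\le C'\langle z\rangle$. The integrands converge continuously and are bounded by a multiple of $V$, which is uniformly integrable by (T1). The restrictions of $\rho_k$ to times in $[0,t]$ converge weakly, because the time marginal has no atoms. So $\mathcal A_k[\varphi_k]\to\mathcal A[\varphi]$ pointwise by (F3), and uniformly by equicontinuity of the $\Lambda_k$.

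For $\tau\in\mathcal T_\ell$ and $\tilde\tau=(\tilde u,\tilde v,\tilde h,\tilde g)\in\mathcal T_{\ell-1}$, put
$$\bar W_k^\ell(\tau,\tilde\tau)=\kappa^\ell(u,\tilde u)+\mathcal A_k[g\,\sigma(\tilde h)].$$
Define $\bar W^\ell$ in the same way using $\mathcal A$. These $C[0,T]$-valued maps are uniformly bounded, and $\bar W^\ell_k\to\bar W^\ell$ continuously. By (3) and (6), the hidden weights of the $k$th system are
$$W^\ell(i,j)=\bar W_k^\ell(\tau(i),\tau(j))+\xi^\ell(i,j). \tag{11}$$

**Step 3: the limit is a solution.** Fix $(t,z)$. Consider those of the following functions of $\tau\in\mathcal T_\ell$ that make sense in layer $\ell$:
$$h(t,z)-b_t-\int\bar W^\ell_{k,t}(\tau,\tilde\tau)\,\sigma(\tilde h(t,z))\,Q_k^{\ell-1}(d\tilde\tau),$$
$$g(t,z)-\sigma'(h(t,z))\int\bar W_{k,t}^{\ell+1}(\tilde\tau,\tau)\,\tilde g(t,z)\,Q_k^{\ell+1}(d\tilde\tau),$$
$$w_t-w_0-\mathcal A_k[gz](t),\qquad b_t-b_0-\mathcal A_k[g](t),\qquad c_t-c_0-\mathcal A_k[\sigma(h)](t).$$
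The last three vanish $Q_k^\ell$-a.e. by (6). The first two tend to zero in $L^2(Q_k^\ell)$ by (1), (2) and (11), because the operators $\xi^\ell$ tend to zero.

By Step 2 and (F3), each function converges continuously to the same expression without $k$. By (F3) again, each limit is continuous and vanishes $Q^\ell$-a.e. It therefore vanishes on all of $\operatorname{supp}Q^\ell$.

Take $(\operatorname{supp}Q^\ell,Q^\ell)$ as neuron spaces, with labels $u$ and parameters $v$ and $\bar W^\ell$. By the first two identities and the definition of $\mathcal T_\ell$, the forward and backward passes of this network are the coordinates $h$ and $g$. Its network function is therefore $F$. The other identities and the definition of $\bar W^\ell$ give (5). So this is a solution with input $\zeta$. Call its output $(\eta,F)$.

**Step 4: the path measures.** For SGD, we claim that the joint law of $(\tau(i_\ell))_\ell$ and $(\xi^\ell(i_\ell,i_{\ell-1}))_\ell$, under independent uniform indices, converges to $\bigotimes_\ell Q^\ell\otimes\gamma^{\otimes(L-1)}$.

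Consider the average of
$$\prod_\ell f_\ell(\tau(i_\ell))\prod_{\ell\ge2}\varphi_\ell(\xi^\ell(i_\ell,i_{\ell-1})),$$
where the $f_\ell$ are bounded and continuous, and $\varphi_\ell\in C_0(\mathbb R)\cup\{1\}$. Freeze all indices except $i_\ell$ and $i_{\ell-1}$. The factors other than $\varphi_\ell(\xi^\ell)$ then form a bounded function of $i_\ell$ times a bounded function of $i_{\ell-1}$.

By (T2), replacing $\varphi_\ell(\xi^\ell)$ by $\int\varphi_\ell\,d\gamma$ changes the average by $O(n_k^{-1/2})$ if $\varphi_\ell$ is one of the $\phi_m$. By density, the change is $o(1)$ in general. Make these replacements one at a time. This shows that all marginals converge, so the joint laws are tight, and it identifies every limit point as the product measure.

For a sequence of solutions, the added $\gamma$-variables are independent by definition, so the corresponding claim is immediate. In both cases, (11) and (F3) show that the path measures converge to $\eta$.

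The maps $f\mapsto f(\lfloor n\,\cdot\rfloor/n)$ converge continuously to the inclusion of continuous paths in Skorokhod space. So the piecewise constant versions converge to $\eta$ as well. ∎

## 6. Uniqueness and proof of Theorem 1

**Proposition 7.** *Assume (D2). If $R(\rho)<\infty$ and $\mathsf c$ is $\mu_L$-essentially bounded, then $\mathcal S(\zeta)$ has at most one element.*

*Proof.* Take two solutions. In each layer, couple their neurons conditionally independently given the label. Both solutions lift to the spaces of pairs with equal labels, and their outputs do not change. After deleting a null set, we may therefore assume that they have the same neuron spaces, the same $\theta_0$, and bounded $c$ and $W^\ell$.

Write $\Delta$ for the difference between the two solutions. Let $D(t)$ be the supremum of $|\Delta\theta_s|$ over all entries and all $s\le t$. This function is bounded. Put $\omega=\min(1,\langle z\rangle D(t))$, so that $D(t)\le C\omega$.

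Induction in (1) gives $|\Delta h_t^\ell|+|\Delta F_t|\le C\langle z\rangle D(t)$. Since $\sigma'$ is bounded and Lipschitz, $|\Delta\sigma'(h_t^\ell)|\le C\omega$. Induction in (2) then gives $|\Delta g_t^\ell|\le C\omega$. Hence $|\Delta\Gamma_t|\le C\langle z\rangle\omega$ entrywise.

Also $|\Delta F_t|\le CG\omega$. In (B) this holds because $F$ is bounded, and in (U) because $\langle z\rangle\le G$. Using $|y-F|\le CG$ and $|\Gamma|\le C\langle z\rangle$ in (5), we obtain
$$D(t)\le C\int_0^tV(x)\min(1,\langle z\rangle D(s))\,d\rho .$$

Let $\vartheta(D)=D\log(e/D)$ on $[0,1]$ and $\vartheta=1$ on $[1,\infty)$. For $r\ge1$,
$$\min(1,rD)\le\frac{r}{\log(er)}\,\vartheta(D).$$
For $r\le1/D$ this follows from $\log(er)\le\log(e/D)$. Otherwise it follows because $r/\log(er)$ is increasing on $[1,\infty)$. Thus
$$D(t)\le C\int_0^t\Big(\int V_*\,d\rho_s\Big)\,\vartheta(D(s))\,ds .$$
The coefficient is integrable in $s$ by (D2) and (F2). Since $\int_{0+}dD/\vartheta(D)=\infty$, Osgood's lemma gives $D\equiv0$. ∎

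### Proof of Theorem 1

Write $O_n=(\Theta^n,F^n)$. The argument applies to both path spaces.

**Goodness.** Suppose $J(o_k)\le a$. Choose $\zeta_k$ with $o_k\in\mathcal S(\zeta_k)$ and $I(\zeta_k)\le a+1/k$. Along a subsequence, $\zeta_k\to\zeta$ with $I(\zeta)\le a$. By (F2), (T1) holds with a fixed $M$. Proposition 6 gives a further subsequence with $o_k\to o\in\mathcal S(\zeta)$. Hence $\{J\le a\}$ is compact.

**Upper bound.** Let $K$ be closed and fix $M$. Let $B_m$ be the closure of the set of values taken by $\zeta^n$ on the events $\mathcal E_{n,M}\cap\{O_n\in K\}$, for $n\ge m$. Then for $n\ge m$,
$$\mathbb P(O_n\in K)\le\mathbb P(\zeta^n\in B_m)+\mathbb P(\mathcal E_{n,M}^c).$$
Every $\zeta\in\bigcap_mB_m$ is the limit input of a tame sequence with outputs in $K$. By Proposition 6, $\mathcal S(\zeta)$ meets $K$, so $I(\zeta)\ge\inf_KJ$. Apply Lemma 3, let $m\to\infty$ using (F1), and let $M\to\infty$ using Lemma 4. This gives the upper bound.

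**Lower bound.** We first show that
$$\mathcal O\text{ open},\quad I(\zeta)<\infty,\quad\mathcal S(\zeta)\subset\mathcal O\quad\Longrightarrow\quad\liminf_n\tfrac1n\log\mathbb P(O_n\in\mathcal O)\ge-I(\zeta). \tag{12}$$
Choose $M$ so that $\mathbb P(\mathcal E_{n,M}^c)\le e^{-n(I(\zeta)+1)}$ for large $n$. There is a neighbourhood $B$ of $\zeta$ such that, for large $n$,
$$\{\zeta^n\in B\}\cap\mathcal E_{n,M}\subset\{O_n\in\mathcal O\}.$$
Otherwise some tame sequence would have inputs tending to $\zeta$ and outputs outside $\mathcal O$, contradicting Proposition 6. Hence $\mathbb P(O_n\in\mathcal O)\ge\mathbb P(\zeta^n\in B)-\mathbb P(\mathcal E_{n,M}^c)$, and Lemma 3 gives (12).

Case (iii) follows at once from (12). Case (i) follows from case (iii) and Proposition 7.

**Case (ii).** Here we bypass uniqueness. We remove the neurons with large output weight, and shift the labels so that the remaining neurons follow exactly the same trajectories.

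Let $(\eta,F)\in\mathcal O\cap\mathcal S(\rho,\mu)$ with $I(\rho,\mu)<\infty$, realized by a solution on $(\Omega,P)$. Let $P^m$ and $\mu^m$ be $P$ and $\mu$ conditioned on $|c_0|\le m$. With $\alpha_m=\mu(|\mathsf c|\le m)\to1$,
$$H(\mu^m|\nu_1)=\frac1{\alpha_m}\int_{|\mathsf c|\le m}\log\frac{d\mu}{d\nu_1}\,d\mu-\log\alpha_m\longrightarrow H(\mu|\nu_1).$$

Keep the trajectories $(w_t,c_t)$. Let $\eta^m$ be their law under $P^m$, and put $F^{(m)}_t(z)=\int c_t\,\sigma(w_t\cdot z)\,dP^m$. Then $\eta^m\to\eta$. Since $\sigma$ is bounded and $\sup_t|c_t|$ is integrable, $\Delta_m=F^{(m)}-F$ tends to zero uniformly.

Let $\rho^{(m)}$ be the image of $\rho$ under $(t,z,y)\mapsto(t,z,y+\Delta_m(t,z))$. The triple $(t,z,y-F_t^{(m)}(z))$ has the same distribution under $\rho^{(m)}$ as $(t,z,y-F_t(z))$ has under $\rho$. For $L=1$, a neuron's entry of $\Gamma$ depends only on $z$ and its own weights. So the kept trajectories solve (5) with input $(\rho^{(m)},\mu^m)$.

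The shift preserves Lebesgue measure in $y$. Hence, for large $m$,
$$R(\rho^{(m)})=R(\rho)+\int\log\frac{f(y|z)}{f(y+\Delta_m(t,z)|z)}\,d\rho\le R(\rho)+\|\Delta_m\|_\infty\int N\,d\rho .$$
The last integral is finite by (N) and (F2).

By Proposition 7, $\mathcal S(\rho^{(m)},\mu^m)=\{(\eta^m,F^{(m)})\}$, and this point lies in $\mathcal O$ for large $m$. Apply (12) and let $m\to\infty$. This gives $\liminf_n\frac1n\log\mathbb P(O_n\in\mathcal O)\ge-I(\rho,\mu)$, as required. ∎

## 7. Proof of Theorem 2

**(a)** Put $D_\pm=|Y\mp\frac12|\langle Z\rangle$. Then $V\le2(D_++D_-)$. Since (D1) fails, for one choice of sign
$$\limsup_n\tfrac1n\log\mathbb P(D_\pm\ge n)>-\infty .$$
Start all neurons at $(c_0,w_0)=(\pm1,0)$ with that sign. They remain equal to one another. The first step moves them by $\frac1n(Y_1\mp\frac12)(\frac12,\pm\frac14Z_1)$, whose norm is at least $D_\pm(X_1)/(8n)$.

Let $K_m$ be the closure of $\bigcup_{n\ge m}\{\delta_f:|f(1/n)-f(0)|\ge1/8\}$. Then $\limsup_n\frac1n\log\mathbb P(\Theta^n\in K_m)$ is bounded below uniformly in $m$.

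In either path topology, $f_k\to f$ and $t_k\to0$ imply $f_k(t_k)\to f(0)$. Hence $K_m\downarrow\emptyset$. By (F1), no upper bound with a good rate function can hold.

**A nonuniqueness criterion.** For the counterexamples in (b) and (c), take $d=1$, $\sigma(r)=r^2/(1+r^2)$ and $(c_0,w_0)=(1,0)$. Since $\sigma(0)=\sigma'(0)=0$, SGD never moves. So the lower bound with rate $J$ fails as soon as (5) has a nonconstant solution of finite cost.

We show that such a solution exists if there is a probability measure $\tilde\pi$ on $\{z\ge1,\ y\ge3\}$ with
$$H(\tilde\pi|\pi)<\infty,\qquad\int yz\,d\tilde\pi<\infty,\qquad\int_{r_0}^\infty\frac{dr}{rS(r)}<\infty\ \text{ for some }r_0>0, \tag{13}$$
where $S(r)=\int_{z\le r}yz^2\,d\tilde\pi$.

With $\rho=dt\,\tilde\pi$ and a single neuron, (5) becomes
$$\dot c=\int(y-c\sigma(zw))\,\sigma(zw)\,d\tilde\pi,\qquad\dot w=c\int(y-c\sigma(zw))\,\sigma'(zw)\,z\,d\tilde\pi .$$
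The right sides are continuous, with $|\dot c|\le C(1+|c|)$ and $|\dot w|\le C(1+c^2)$. Peano's theorem gives uniformly Lipschitz solutions on $[0,T]$ starting from $(1,\alpha)$, for $0<\alpha\le1/(2r_0)$. On some interval $[0,t_0]$ independent of $\alpha$, they satisfy $\frac12\le c\le2$ and $|w|\le1/r_0$.

On this interval $y-c\sigma(zw)\ge y/3$. Also $\sigma'\ge0$ on $[0,\infty)$, and $\sigma'(r)\ge r/2$ on $[0,1]$. So $w$ stays positive and $\dot w\ge wS(1/w)/12$. Integrating gives
$$\int_{1/w_{t_0}}^\infty\frac{dr}{rS(r)}\ge\frac{t_0}{12}.$$
By (13), $w_{t_0}$ is bounded away from zero uniformly in $\alpha$. A subsequential limit as $\alpha\to0$ is a nonconstant solution starting from $(1,0)$. Its cost is $TH(\tilde\pi|\pi)<\infty$.

**(b)** Let $Y\equiv3$, and for $k\ge1$ set
$$\pi(Z=2^k)\propto\exp(-4^kk^{-1-2\varepsilon/3}),\qquad\tilde\pi(Z=2^k)\propto4^{-k}k^{\varepsilon/3}.$$
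Then (D1) holds, and so does (D2) with $\log^{1+\varepsilon}$ in place of $\log$. Moreover,
$$H(\tilde\pi|\pi)\le C+C\sum_kk^{-1-\varepsilon/3}<\infty,\qquad\int yz\,d\tilde\pi<\infty,\qquad S(2^k)\asymp k^{1+\varepsilon/3}.$$
So (13) holds.

**(c)** Let $m(x)=\max(\langle y\rangle^p,\langle z\rangle^q)$, which has a finite exponential moment under $\pi$. We have $V\le m^{1/p+1/q}$ and $V_*\le m^{1/p+2/q}$. If $1/p+2/q\le1$, then (D1) and (D2) follow, and Theorem 1(i) applies.

Otherwise choose $s$ with $\max(1,1/p+1/q)<s<1/p+2/q$. Let
$$B_k=\{0\le y-2^{k/p}\le1,\ 0\le z-2^{k/q}\le1\},\qquad\tilde\pi\propto\sum_{k\ge k_0}2^{-ks}\,\pi(\cdot\,|B_k),$$
where $2^{k_0/p}\ge3$. Since $-\log\pi(B_k)\le C2^k$ and $s>1$, convexity gives $H(\tilde\pi|\pi)<\infty$. Since $s>1/p+1/q$, we have $\int yz\,d\tilde\pi<\infty$. Finally, $S(2^{k/q}+1)\ge C^{-1}2^{k(1/p+2/q-s)}$, so $S$ grows at least like a positive power. Thus (13) holds. ∎

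## References

- [AOY] D. Araújo, R. I. Oliveira, D. Yukimura, *A mean-field limit for certain deep neural networks*, arXiv:1906.00193.
- [CDFM] M. Coghi, J.-D. Deuschel, P. Friz, M. Maurelli, *Pathwise McKean–Vlasov theory with additive noise*, arXiv:1812.11773.
- [DHL] S. Du, W. Hu, J. Lee, *Algorithmic regularization in learning deep homogeneous models: layers are automatically balanced*, NeurIPS 2018.
- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [FLYZ] C. Fang, J. Lee, P. Yang, T. Zhang, *Modeling from features: a mean-field framework for over-parameterized deep neural networks*, COLT 2021.
- [HW] C. Hirsch, D. Willhalm, *Large deviations of one-hidden-layer neural networks*, arXiv:2403.09310.
- [MPT] C. Macci, B. Pacchiarotti, G. L. Torrisi, *Large and moderate deviations for Gaussian neural networks*, J. Appl. Probab. 63 (2026), 96–115.
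- [M+] C. Macci, B. Pacchiarotti, K. Papagiannouli, G. L. Torrisi, D. Trevisan, *Functional large deviations for wide deep neural networks with Gaussian initialization and Lipschitz activations*, arXiv:2601.18276.
- [NP] P.-M. Nguyen, H. T. Pham, *A rigorous framework for the mean field limit of multilayer neural networks*, arXiv:2001.11443.
- [PN] H. T. Pham, P.-M. Nguyen, *Limiting fluctuation and trajectorial stability of multilayer neural networks with mean field training*, arXiv:2110.15954.
- [SS] J. Sirignano, K. Spiliopoulos, *Mean field analysis of deep neural networks*, arXiv:1903.04440.
- [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
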